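\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage[top=1.4in, bottom=1.2in, left=1.2in, right=1.2in]{geometry}

\DeclareMathOperator*{\lcm}{lcm}
\DeclareMathOperator{\li}{li}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The Distribution of Self-Lucas Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B39, 11N25, 11N36}

\begin{abstract}
Let $A(x)$ count the integers $n\le x$ that divide the $n$-th term of a Lucas sequence whose roots are not units. Using the extended Riemann hypothesis, we prove that
\[ A(x)\le x^{1-\delta(\log\log\log x)^2/\log\log x} \]
for some $\delta>0$ and all large $x$, so these sequences do not obey the law predicted for the Fibonacci numbers. On the same hypothesis we prove, in a stronger form, the conjecture of Luca and Tron on the least self-Fibonacci divisor attached to a typical integer.
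\end{abstract}

\maketitle

\section{Introduction}

Which terms of a recurrence are divisible by their own index? For Lucas sequences the condition resembles Korselt's criterion, and the best known upper bound for the number of solutions has the same shape as the one for Carmichael numbers. We show that, apart from the sequences whose roots are units, this is not the true shape.

Let $r$ and $s\ne0$ be coprime integers, and put $u_0=0$, $u_1=1$, $u_{n+2}=ru_{n+1}+su_n$. Write $\Delta:=r^2+4s$. We always assume that the ratio $\gamma$ of the roots of $X^2-rX-s$ is not a root of unity. Following the terminology of Luca and Tron \cite{LT}, call $n$ a \emph{self-Lucas divisor} if $n\mid u_n$, and let $A(x)$ be the number of these up to $x$. The choice $r=s=1$ gives the self-Fibonacci divisors. The choice $r=1$, $s=2$ gives the Nov\'ak numbers
\[ 1,\ 3,\ 9,\ 27,\ 81,\ 171,\ 243,\ 513,\ \ldots, \]
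which are the $n$ dividing $2^n+1$.

The function $A$ was studied by Alba Gonz\'alez, Luca, Pomerance and Shparlinski \cite{AGLPS}. The strongest upper bound we know of in the literature is due to Luca and Tron for the Fibonacci numbers, and to Sanna in general.

\begin{proposition}[\cite{LT}, \cite{Sanna}]\label{old}
As $x\to\infty$,
\[ \log A(x)\le\log x-\left(\frac12+o(1)\right)\frac{\log x\log\log\log x}{\log\log x}. \]
\end{proposition}

For the Fibonacci numbers, Luca and Tron predicted from Pomerance's heuristic \cite{Pom} that
\begin{equation}\label{law}
\log A(x)=\log x-(1+o(1))\frac{\log x\log\log\log x}{\log\log x}.
\end{equation}
Our main result replaces $1/2$ by a function tending to infinity as soon as one prime is excluded. Let $A_\ell(x)$ count the self-Lucas divisors up to $x$ that are not multiples of $\ell$. We write ERH for the Riemann hypothesis for Dedekind zeta functions. Proofs of it have recently been announced (see \cite{ERH}); we keep it as an explicit assumption.

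\begin{theorem}\label{main}
Assume ERH. For every prime $\ell$ there is $\delta=\delta(r,s,\ell)>0$ such that, for large $x$,
\[ \log A_\ell(x)\le\log x-\delta\,\frac{\log x\,(\log\log\log x)^2}{\log\log x}. \]
If $s\ne\pm1$, the same bound holds for $A(x)$.
\end{theorem}

Thus for every Lucas sequence with $s\neq\pm1$ the upper bound in \eqref{law} is true, and the lower bound is false with any constant in place of $1$.

The theorem rests on a sparsity result for primes. For $n$ coprime to $s$, let $z(n)$ be the least $m\ge1$ with $n\mid u_m$. Call a set $\mathcal P$ of primes not dividing $s$ \emph{closed} if, for each $p\in\mathcal P$, all prime factors of $z(p)$ lie in $\mathcal P$.

\begin{theorem}\label{thin}
Assume ERH. If a closed set $\mathcal P$ omits a prime $\ell$, then for some $\delta=\delta(r,s,\ell)>0$,
\[ \#\{p\le x:p\in\mathcal P\}\ll x\exp\left(-\delta(\log\log x)^2\right). \]
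\end{theorem}

This applies to the prime factors of the Nov\'ak numbers, for which Kalmynin \cite{Kal} saved a fixed power of $\log x$ on the same hypothesis. With $p-1$ in place of $z(p)$, Ford \cite{Ford} saved a power of $x$. The new difficulty is that the cofactor of $z(p)$ in $p\pm1$ is not restricted to $\mathcal P$.

Our method also settles the conjecture that closes \cite{LT}. For the Fibonacci numbers put $c(n):=n\lcm\{z^j(n)\}_{j\ge1}$, where $z^j$ is the $j$-th iterate. In \cite{LT} this is identified as the least $N$ with $N/z(N)=n$, when such an $N$ exists. By analogy with a theorem of Luca and Pomerance \cite{LP} on Euler's function, it is conjectured there that
\[ c(n)>n^{(1+o(1))\log\log n/\log\log\log n} \]
for almost all $n$. We prove this with the triple logarithm removed.

\begin{theorem}\label{typical}
Assume ERH. There is $\delta>0$ such that, for all but $O(x/(\log x)^{1/10})$ integers $n\le x$, both $c(n)$ and every self-Fibonacci divisor that is a multiple of $n$ exceed $n^{\delta\log\log n}$.
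\end{theorem}

The following facts are classical, and will be used freely. We put $p^*:=p-\left(\frac{\Delta}{p}\right)$ for odd primes $p$.

\begin{lemma}\label{basic}
No prime factor of $s$ divides any $u_n$ with $n\ge1$. For integers $m,n$ and primes $p$ coprime to $s$:
\begin{itemize}
\item $n\mid u_j$ if and only if $z(n)\mid j$;
\item $z(\lcm(m,n))=\lcm(z(m),z(n))$;
\item $z(p)\mid z(p^a)\mid p^{a-1}z(p)$ for $a\geq1$;
\item $z(2)\in\{2,3\}$, and $z(p)\mid p^*$ for odd $p$;
\item if $p\nmid\Delta$, then $z(p)$ is the order of $\gamma$ modulo any prime above $p$.
\end{itemize}
Moreover, since $0<|u_d|\le e^{O(d)}$, only $O(d)$ primes have $z(p)=d$.
\end{lemma}

In particular $A=A_\ell$ if $\ell\mid s$, so the second assertion of Theorem \ref{main} follows from the first.

The letters $p,q$ denote primes, and $P(m)$ is the largest prime factor of $m$. Implied constants may depend on $r,s,\ell$. We use the Brun--Titchmarsh inequality in the form $\pi(y;d,a)\le2y/(\phi(d)\log(y/d))$ for $y>d$.

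\section{Entry Points and Prime Chains}

For $p\nmid2s\Delta$ define the \emph{index} $\iota(p):=p^*/z(p)$. We first locate the large values of the index by Hooley's method \cite{Hoo}. This is the only place where ERH is needed.

Let $K_t:=\mathbb Q(\sqrt\Delta,\zeta_t,\gamma^{1/t})$. This field is Galois over $\mathbb Q$ and unramified outside $2s\Delta t$. As $\gamma$ is not a root of unity, Kummer theory gives $[K_t:\mathbb Q]\asymp t\phi(t)$. On ERH, the number of unramified $p\le x$ whose Frobenius lies in a conjugacy class $\mathcal C$ is
\begin{equation}\label{cheb}
\frac{\#\mathcal C}{[K_t:\mathbb Q]}\li(x)+O\left(\#\mathcal C\cdot x^{1/2}\log(tx)\right);
\end{equation}
see \cite[Th\'eor\`eme 4 and Proposition 6]{Serre}.

\begin{lemma}\label{index}
Let $2\le T\le x^{1/10}$ and $J:=(x^{1/2}/T,\,2x^{1/2}T]$. All but $O(x\log x/T)$ primes $p\le x$ satisfy one of the following:
\begin{enumerate}
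\item[(i)] $\iota(p)\le T$;
\item[(ii)] $z(p)\in J$, and $p^*$ has a prime factor in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $t\mid\iota(p)$, and write $\epsilon:=p-p^*$ and $\rho:=\gamma^{1/t}$. Let $\sigma$ be the Frobenius at any prime of $K_t$ above $p$. It sends $\sqrt\Delta,\gamma,\zeta_t$ to $\epsilon\sqrt\Delta,\gamma^\epsilon,\zeta_t^\epsilon$. Hence $\sigma(\rho)/\rho^\epsilon$ is a $t$-th root of unity. It is congruent to $\gamma^{p^*/t}$, and so to $1$. Since $p\nmid t$, it equals $1$. Thus $\sigma$ is determined by $\epsilon$, and is trivial when $\epsilon=1$. By \eqref{cheb},
\[ \#\{p\le x:t\mid\iota(p)\}\ll\frac{x}{t\phi(t)}+x^{1/2}\log x\qquad(t\le x). \]

Summing over $t$, we may discard the $O(x\log x/T)$ primes whose index has a divisor in $(T,x^{1/2}/T]$. We also discard the $O(x/T^2)$ primes with $z(p)\le x^{1/2}/T$. Let $p$ be a remaining prime with $\iota(p)>T$. Its index has no divisor in $(T,T^2]$, so it has a prime factor $q>T$, and then $q>x^{1/2}/T$. As $qz(p)\le2x$, both $q$ and $z(p)$ lie in $J$.
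\end{proof}

By Brun--Titchmarsh, the number of $p\le x$ satisfying (ii) is
\[ \ll\frac{x}{\log x}\sum_{q\in J}\frac1q\ll\frac{x\log T}{(\log x)^2}. \]
Taking $T=(\log x)^3$ gives
\begin{equation}\label{bigindex}
\#\{p\le x:\iota(p)>(\log x)^3\}\ll\frac{x\log\log x}{(\log x)^2}.
\end{equation}
It follows that $\sum_{p\le x}\log(2\iota(p))\ll x\log\log x/\log x$. By partial summation,
\begin{equation}\label{meanindex}
\sum_{p\le x,\ p\nmid 2s\Delta}\frac{\log(2\iota(p))}{p}\ll(\log\log x)^2.
\end{equation}

A \emph{chain of length $k$} is a sequence of odd primes $p_0,\ldots,p_k$ with
\[ p_h=a_hp_{h-1}+\epsilon_h,\qquad\epsilon_h=\pm1\qquad(1\le h\le k). \]
The \emph{multipliers} $a_h$ are even positive integers, and $p_k$ is the \emph{top}. Note that
\begin{equation}\label{top}
p_k\ge2^{-k}a_1\cdots a_k\,p_0.
\end{equation}
The usual way to sum over chains with multipliers at most $B$ is to apply Brun--Titchmarsh at each link, as in \cite{EGPS}. This loses a factor $\log\log B$ per link. The next lemma reduces the loss per link to a constant, and all three theorems depend on it.

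\begin{lemma}\label{chains}
For $0<\theta\le1/4$ there is $C=C(\theta)\ge2$ with the following property. For every odd prime $p_0$, every $k\ge0$ and every $B\ge3$, the sum of the reciprocals of the tops, over all chains from $p_0$ with length at most $k$ and multipliers at most $B$, is at most $C^k(\log B)^\theta/p_0$.
\end{lemma}

\begin{proof}
By \eqref{top}, it suffices to bound the sum of $1/(a_1\cdots a_k)$ over chains of length exactly $k\ge1$ by $O_\theta(1)^k(\log2B)^\theta$.

We use the following standard sieve bound \cite[Theorem 2.3]{HR}. Suppose that $c_1,c_2>0$ and $E:=c_1c_2|c_1d_2-c_2d_1|\ne0$. Then both $c_1a+d_1$ and $c_2a+d_2$ are prime for
\[ \ll\left(\frac{E}{\phi(E)}\right)^2\frac{y}{(\log2y)^2} \]
positive integers $a\le y$, with an absolute implied constant.

For $j\ge0$ let $I_j:=\{a\ge2:2^j\le\log2a<2^{j+1}\}$. This set is covered by $O(2^j)$ dyadic intervals. Brun--Titchmarsh therefore gives, uniformly in the prime $p$,
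\begin{equation}\label{one}
\sum_{\substack{a\in I_j\\ ap+\epsilon\text{ prime}}}\frac1a\ll1.
\end{equation}
For two consecutive links with multipliers $a,b$, fix $b$ and sieve in $a$. The two forms $pa+\epsilon$ and $b(pa+\epsilon)+\epsilon'$ have $E=bp^3$. Hence, again uniformly in $p$,
\begin{equation}\label{two}
\sum_{\substack{a\in I_j,\ b\in I_{j'}\\ \text{both forms prime}}}\frac1{ab}
\ll2^{-j}\sum_{b\in I_{j'}}\frac{b}{\phi(b)^2}\ll2^{j'-j}.
\end{equation}

Now prescribe $a_h\in I_{j_h}$ for each $h$. Let $W$ be the resulting sum, and put $d_h:=j_{h+1}-j_h$. Cut the links into consecutive blocks of one or two, and sum over the blocks starting from the top. For a block of two, use the better of \eqref{two} and a double application of \eqref{one}. The pairings $(1,2),(3,4),\ldots$ and $(2,3),(4,5),\ldots$ give, with $C_0$ absolute,
\[ W\le C_0^k\prod_{\substack{h<k\\ h\text{ odd}}}\min(1,2^{d_h}),\qquad
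W\le C_0^k\prod_{\substack{h<k\\ h\text{ even}}}\min(1,2^{d_h}). \]
Take the geometric mean. Since $\min(1,2^d)^{1/2}\le2^{\theta d-\theta|d|}$, we obtain
\[ W\le C_0^k\,2^{\theta j_k}\,2^{-\theta j_1}\prod_{h<k}2^{-\theta|d_h|}. \]
We have $2^{j_k}\le\log2B$. The sums over $j_1\ge0$ and $d_1,\ldots,d_{k-1}\in\mathbb Z$ are convergent geometric series, and the lemma follows.
\end{proof}

We also need to know that few primes start a long chain with small multipliers. Sieving a whole chain at once is a device of Ford, Konyagin and Luca \cite{FKL}; a crude version is enough here.

\begin{lemma}\label{long}
Let $x$ be large, $L:=\log x$, $B:=\exp(L^{1/10})$ and $40\le k\le\log L$. The sum of $1/p_k$ over the chains of length $k$ with $x^{1/2}<p_0\le x^2$ and multipliers at most $B$ is at most $L^{-k/20}$.
\end{lemma}

\begin{proof}
Fix the multipliers and the signs, so that $p_h=f_h(p_0)$ for linear polynomials $f_h$. For $h<j$ we have $f_j=a_{h+1}\cdots a_jf_h+R$, where $R$ is odd and $|R|\le(2B)^k$. Let $\mathcal Q$ be the set of primes in $(\exp(L^{1/5}),\exp(L^{9/10})]$. These exceed $(2B)^k$, so $f_1,\ldots,f_k$ have $k$ distinct roots modulo each $q\in\mathcal Q$. The prime $p_0$ must avoid all of these roots.

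By the large sieve \cite[Theorem 7.14]{IK}, for $N\ge x^{1/2}$ there are $O(N/H)$ possible $p_0\in(N,2N]$, where
\[ H:=\sum_{\substack{d\le x^{1/4}\\ q\mid d\Rightarrow q\in\mathcal Q}}\mu^2(d)\prod_{q\mid d}\frac kq. \]
Put $\nu:=\lceil(k\log L)/5\rceil$. Every product of $\nu$ primes of $\mathcal Q$ is below $x^{1/4}$, and $\sum_{q\in\mathcal Q}1/q=0.7\log L+o(1)$. Removing $\nu$ primes changes this sum by $o(1)$. Therefore
\[ H\ge\frac{(0.69\,k\log L)^\nu}{\nu!}\ge3^\nu\ge L^{k/5}. \]
Summing over $O(L)$ dyadic intervals shows that $\sum1/p_0\ll L^{1-k/5}$. By \eqref{top}, passing to $1/p_k$ and summing over the multipliers and signs costs a factor at most $(3L^{1/10})^k$. The total is $\ll L(3L^{-1/10})^k$, which suffices because $k\ge40$.
\end{proof}

\section{The proof of Theorem \ref{thin}}\label{secthin}

A union of closed sets is closed, so we may take $\mathcal P$ to be the largest closed set omitting $\ell$. Let $\mathcal M$ be the set of positive integers composed of primes of $\mathcal P$. Let $\mathcal M_X$ consist of the elements of $\mathcal M$ whose prime factors are all less than $X$.

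We start with a weak bound.

\begin{lemma}\label{weak}
The series $\sum_{p\in\mathcal P}1/p$ converges. For some $0<\kappa\le1/3$,
\[ \sum_{m\in\mathcal M,\ m>y}\frac1m\ll(\log y)^{-\kappa}\qquad(y\ge2). \]
\end{lemma}

\begin{proof}
Choose a power $t$ of $\ell$ so large that $K_t\ne\mathbb Q(\sqrt\Delta,\zeta_t)$. Let $\mathcal B$ be the set of primes $q\nmid2s\Delta\ell$ that split completely in $\mathbb Q(\sqrt\Delta,\zeta_t)$ but not in $K_t$. For these, $t$ divides $q^*=q-1$, and the proof of Lemma \ref{index} shows that $t\nmid\iota(q)$. Hence $\ell\mid z(q)$, and so $q\notin\mathcal P$. By Chebotarev's theorem,
\[ \sum_{q\in\mathcal B,\ q\le y}\frac1q=3\kappa\log\log y+O(1) \]
for some $0<\kappa\le1/3$.

If $p\in\mathcal P$ and $\iota(p)\le(\log x)^3$, then $p^*$ has no prime factor in $\mathcal B$ above $(\log x)^3$. Apply the upper bound sieve \cite[Theorem 2.2]{HR} separately for each sign of $p-p^*$. The number of such $p\le x$ is
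\[ \ll\frac{x}{\log x}\prod_{\substack{q\in\mathcal B\\(\log x)^3<q\le x^{1/2}}}\left(1-\frac1q\right)\ll\frac{x}{(\log x)^{1+2\kappa}}. \]
By \eqref{bigindex}, the same bound holds for the number of all $p\le x$ in $\mathcal P$. Thus $\sum_{p\in\mathcal P}(1+\log p)^\kappa/p$ converges. The function $(1+\log m)^\kappa$ is submultiplicative, so $\sum_{m\in\mathcal M}(1+\log m)^\kappa/m$ is bounded by a convergent Euler product. Both assertions follow.
\end{proof}

The main step gains a power of $\log x$ in passing from the scale $x^{1/5}$ to the scale $x$.

\begin{lemma}\label{recursion}
There is $0<\eta<1$ such that, for large $x$ and uniformly in $X$,
\[ \sum_{\substack{p\in\mathcal P,\ p\le X\\ x<p\le x^2}}\frac1p\le\exp\left(-\eta(\log L)^2\right)+L^{-\eta}\sum_{\substack{m\in\mathcal M_X\\ m>x^{1/5}}}\frac1m,\qquad L:=\log x. \]
\end{lemma}

\begin{proof}
Call the sum on the left $S$ and the sum on the right $S'$. Let $C=C(\kappa/4)$ be as in Lemma \ref{chains}, and put
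\[ B:=\exp(L^{1/10}),\qquad T:=\exp\left((\log L)^2\right),\qquad k:=\left\lfloor\frac{\kappa\log L}{40\log C}\right\rfloor. \]
Then $C^k(\log B)^{\kappa/4}\le L^{\kappa/20}$.

Call a prime $p>x^{1/2}$ \emph{slow} if $p^*\le B\,P(z(p))$, and \emph{fast} otherwise. Starting from a prime counted in $S$, apply the map $p\mapsto P(z(p))$ until a fast prime is reached or $k$ steps have been made. All primes visited lie in $\mathcal P$. They exceed $x/(2B)^k>x^{1/2}$, and in reverse order they form a chain with multipliers at most $B$. Lemmas \ref{long} and \ref{chains} give
\begin{equation}\label{reduce}
S\le L^{-k/20}+L^{\kappa/20}\sum_{p\in\mathcal F}\frac1p,
\end{equation}
where $\mathcal F$ is the set of fast primes of $\mathcal P$ in $(x^{1/2},\min(x^2,X)]$.

Cover $\mathcal F$ by $O(L)$ intervals $(y/2,y]$ with $x^{1/2}\le y\le2x^2$, and apply Lemma \ref{index} at each $y$. The exceptional primes contribute $O(L^2/T)$ to the sum in \eqref{reduce}. For any other $p\in\mathcal F$ put $m:=z(p)$, and note that $m\in\mathcal M_X$.

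\medskip
{\bf Case 1.} $p$ satisfies (i).
\medskip

Here $p^*=tm$ with $t\le T$, so $m\ge x^{1/2}/(2T)$. As $p$ is fast, $m/P(m)>B/T>B^{1/2}$. It follows that $m=m_1m_2$ with $m_1\ge m_2>B^{1/2}$. Indeed, if $P(m)>B^{1/2}$ we can take $P(m)$ as one factor. Otherwise $m$ has a divisor in $(B^{1/2},B]$, which we take as $m_2$.

We have $m_1\ge m^{1/2}>x^{1/5}$, and each triple $(t,m_1,m_2)$ arises from at most two primes. By Lemma \ref{weak}, this case contributes
\[ \ll\sum_{t\le T}\frac1t\cdot S'\cdot\sum_{\substack{m_2\in\mathcal M\\ m_2>B^{1/2}}}\frac1{m_2}\ll(\log L)^2L^{-\kappa/10}S'. \]

\medskip
{\bf Case 2.} $p$ satisfies (ii).
\medskip

Now $m>x^{1/4}/T>x^{1/5}$ and $m^2/(8T^2)<p<m^2T^2$. For fixed $m$, the prime $p\equiv\pm1\pmod m$ is confined to $O(\log T)$ dyadic intervals. By Brun--Titchmarsh, each contributes $O(1/(\phi(m)L))$. Since $m/\phi(m)\ll\log L$, this case contributes $\ll(\log L)^3L^{-1}S'$.

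\medskip
Inserting the three contributions in \eqref{reduce}, we get
\[ S\ll L^{-k/20}+L^3/T+(\log L)^3L^{-\kappa/20}S'. \]
This proves the lemma, because $k\gg\log L$.
\end{proof}

It remains to solve this recursion. We bound a weighted sum over $\mathcal P$ in terms of its own Euler product, in the spirit of \cite{Ford}. The function
\[ g(v):=(\log(e+v))^2-1\qquad(v\ge0) \]
is increasing and concave, with $g(0)=0$ and $g'\le1$. For $0<\lambda\le\eta/10$ put $w(y):=\exp(\lambda g(\log y))$. Then $w$ is submultiplicative, $w(y)\le y^{1/4}$, and $y/w(y)$ is increasing for $y\geq1$. For large $x$, uniformly in $\lambda$,
\begin{equation}\label{weights}
w(x^2)\le\exp\left(\frac\eta2(\log L)^2\right),\qquad\frac{w(x^2)}{w(x^{1/5})}\le L^{5\lambda}\le L^{\eta/2}.
\end{equation}

Let $D:=1+2\sum_{p\in\mathcal P}1/p$. Choose $x_0$ so large that Lemma \ref{recursion} and \eqref{weights} hold for $x\ge x_0$ and that, with $L_j:=2^j\log x_0$,
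\begin{equation}\label{x0}
\sum_{j\ge0}\left(\exp\left(-\frac\eta2(\log L_j)^2\right)+e^{2D}L_j^{-\eta/2}\right)\le1.
\end{equation}
This choice does not involve $\lambda$, so we can now fix $\lambda$ small enough that $w(x_0)\le2$. We claim that
\begin{equation}\label{key}
\sum_{p\in\mathcal P}\frac{w(p)}p\le D.
\end{equation}

Let $X$ be a prime, and assume inductively that the terms with $p<X$ add up to at most $D$. As $w(p)/p\le2^{-3/4}$,
\[ \sum_{m\in\mathcal M_X}\frac{w(m)}m\le\prod_{p\in\mathcal P,\ p<X}\left(1-\frac{w(p)}p\right)^{-1}\le e^{2D}. \]
Hence the sum over $m$ in Lemma \ref{recursion} is at most $e^{2D}/w(x^{1/5})$. Apply that lemma with $x=x_0^{2^j}$, multiply by $w(x^2)$, and sum over $j\geq0$. By \eqref{weights} and \eqref{x0}, the terms of \eqref{key} with $x_0<p\le X$ add up to at most $1$. Those with $p\le x_0$ add up to at most $D-1$. This completes the induction.

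By \eqref{key}, there are at most $Dx/w(x)$ primes of $\mathcal P$ up to $x$. Theorem \ref{thin} follows with $\delta=\lambda$.

\section{The proof of Theorem \ref{main}}

Keep the notation of Section \ref{secthin}. If $p\mid n$ and $n\mid u_n$, then $z(p)\mid z(n)\mid n$. So the prime factors of any self-Lucas divisor form a closed set, and every $n$ counted by $A_\ell(x)$ lies in $\mathcal M$.

Put $y:=(\log x)^2$ and define $\varepsilon$ by $y^{2\varepsilon}=w(y)$. Then
\[ \varepsilon\sim\frac\lambda4\cdot\frac{(\log\log\log x)^2}{\log\log x}. \]
We shall show that $A_\ell(x)\le x^{1-\varepsilon+o(\varepsilon)}$. As in \cite{LT}, write $n=kM$ with $M:=z(n)$, and split according to the size of $k$.

\medskip
{\bf Case 1.} $k\le x^{1-\varepsilon}$.
\medskip

Fix $k$, and let $q\nmid6\Delta k$. The $q$-adic valuation of $n$ is
\[ v_q(n)=v_q(z(n))=\max_{p^a\parallel n}v_q(z(p^a)). \]
The term $p=q$, if present, is less than $v_q(n)$ by Lemma \ref{basic}. A term with $p\ne q$ equals $v_q(z(p))$, which vanishes for $p<q$ because $z(p)\le p+1<q$. Thus
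\[ v_q(n)=\max_{p\mid n,\ p>q}v_q(z(p)), \]
where an empty maximum is $0$. By descending induction on $q$, the integer $n$ is determined by its largest divisor composed of primes dividing $6\Delta k$.

For large $x$ there are at most $\pi(2\log x)$ such primes. The number of choices for that divisor is therefore at most the number of integers up to $x$ with no prime factor above $2\log x$. By de Bruijn's estimate \cite[Chapter III.5, Theorem 2]{Ten}, this is $x^{O(1/\log\log x)}=x^{o(\varepsilon)}$. Summing over $k$ gives $x^{1-\varepsilon+o(\varepsilon)}$ integers.

\medskip
{\bf Case 2.} $k>x^{1-\varepsilon}$.
\medskip

Here $M<x^\varepsilon$ and $M\in\mathcal M$. We fix $M$ and count the $k$ by Rankin's method, as Gordon and Pomerance do in \cite{GP}; the gain comes from \eqref{key}. By the concavity of $g$, we have $q^{2\varepsilon}\le w(q)$ for $q\le y$. Also $M$ has fewer than $\log x$ prime factors. Hence
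\[ \sum_{q\mid M}q^{-1+2\varepsilon}\le D+y^{-1+2\varepsilon}\log x\ll1,\qquad\text{and so}\qquad\sum_{d\mid M}d^{-1+2\varepsilon}\ll1. \]
There are $O(d)$ primes with $z(p)=d$, each congruent to $0$ or $\pm1$ modulo $d$. Consequently
\[ \sum_{z(p)\mid M}p^{-1+\varepsilon}\ll\sum_{d\mid M}\ \sum_{j\ll d}(jd)^{-1+\varepsilon}\ll\frac1\varepsilon\sum_{d\mid M}d^{-1+2\varepsilon}\ll\frac1\varepsilon. \]
Every prime $p\mid k$ has $z(p)\mid M$, so the number of possible $k\le x/M$ is at most
\[ \left(\frac xM\right)^{1-\varepsilon}\prod_{z(p)\mid M}\left(1-p^{-1+\varepsilon}\right)^{-1}\le\left(\frac xM\right)^{1-\varepsilon}e^{O(1/\varepsilon)}. \]
The sum over $M<x^\varepsilon$ is at most $x^{1-\varepsilon+\varepsilon^2}e^{O(1/\varepsilon)}=x^{1-\varepsilon+o(\varepsilon)}$.

\medskip
Together the two cases prove Theorem \ref{main} with $\delta=\lambda/5$.

\section{The proof of Theorem \ref{typical}}

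Now let $u_n$ be the Fibonacci sequence. Let $x$ be a large integer, and choose $n\le x$ uniformly at random. With $C=C(1/16)$ from Lemma \ref{chains}, put
\[ L:=\log x,\qquad Y:=\exp(L^{1/2}),\qquad k:=\left\lfloor\frac{\log L}{16\log C}\right\rfloor. \]

Attach a tree to $n$ as follows. The children of the root are the prime factors of $n$ exceeding $Y$; they form generation $0$. The children of a vertex $p$ are the prime factors of $z(p)$ exceeding $Y$. In both cases primes are listed with multiplicity, and we stop at generation $k$. Let $n_j$ be the product of generation $j$, and $V(n)$ the set of primes in the tree.

By induction, every prime factor of $n_j$ divides $z^j(n)$. Moreover $z^j(n)$ divides $c(n)$, and divides every self-Fibonacci divisor that is a multiple of $n$. So it is enough to show that, with probability $1-O(L^{-1/10})$,
\begin{equation}\label{goal}
n_0\cdots n_k\text{ is squarefree}\qquad\text{and}\qquad n_j>x^{1/2}\quad(0\le j\le k).
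\end{equation}
This is the plan used for Euler's function in \cite{LP}; Lemma \ref{chains} lets us follow it for $\gg\log\log x$ generations.

For $q>Y$, let $U(q)$ be the set of primes up to $x$ that are tops of chains from $q$ of length at most $k$. Lemma \ref{chains} with $B=x$ gives
\begin{equation}\label{up}
\sum_{p\in U(q)}\frac1p\le\frac{L^{1/8}}q.
\end{equation}
If $q\in V(n)$, then $n$ has a prime factor in $U(q)$. This has probability at most $L^{1/8}/q$.

For $d\ge2$, let $N_d(n)$ count the multiples of $d$ in the list consisting of $n$ and the $z(p)$ with $p\in V(n)$. By Brun--Titchmarsh, its mean satisfies
\begin{equation}\label{Nd}
\mathbb E\,N_d\le\frac1d+L^{1/8}\sum_{\substack{p\le x\\ p\equiv\pm1\ (\mathrm{mod}\ d)}}\frac1p\ll\frac{L^{1/8}\log L}{\phi(d)}\ll\frac{L^{1/7}}{\phi(d)}.
\end{equation}

Suppose that two vertices carry the same prime $q$. The primes decrease strictly along each branch, so neither vertex descends from the other. Their last common ancestor then has two distinct children carrying primes $q_1,q_2\in U(q)$, possibly equal, and $N_{q_1q_2}(n)\ge1$. By \eqref{up} and \eqref{Nd}, the probability that this happens for some $q$ is
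\[ \ll L^{1/7}\sum_{q>Y}\left(\frac{L^{1/8}}q\right)^2\ll\frac LY. \]

We may thus assume that $n_0\cdots n_k$ is squarefree. From one generation to the next, each $p$ is replaced by $z(p)\ge p/(2\iota(p))$, and then the prime factors up to $Y$ are removed. Hence $\log n_j\ge\log n-E(n)$ for all $j\le k$, where
\[ E(n):=\sum_{p\in V(n)}\log(2\iota(p))+\sum_{q\le Y}\sum_{a\ge1}N_{q^a}(n)\log q. \]
By \eqref{meanindex}, \eqref{up} and \eqref{Nd}, the mean of $E(n)$ over all $n\le x$ is
\[ \ll L^{1/8}(\log L)^2+L^{1/7}\log Y\ll L^{9/14}. \]
By Markov's inequality, with probability $1-O(L^{-1/10})$ we have both $E(n)\le L^{3/4}$ and $n\ge x/L$. This proves \eqref{goal}. Since $x^{(k+1)/2}>x^{\log L/(32\log C)}$, the theorem follows.

\section{Comments}

We have not proved either half of \eqref{law} for the Fibonacci numbers. For that sequence, Theorem \ref{main} shows that the predicted upper bound can fail only because of integers divisible by every prime below any given bound. Lower bounds are a matter of smooth shifted primes. The recent progress on these \cite{OAI} does not reach the required range; see \cite{Gra} for the parallel question on Carmichael numbers.

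In view of Ford's theorem, one expects $A(x)\le x^{1-\delta}$ when $s\ne\pm1$. One obstacle is alternative (ii) of Lemma \ref{index}: even on ERH we cannot exclude that $u_m$ often has $m^{1-o(1)}$ prime factors of size $m^{2+o(1)}$. Because of these primes, our recursion saves only a power of $\log x$ each time $x$ is squared, which is why $(\log\log x)^2$ appears in Theorem \ref{thin}. The same primes are responsible for the constant $1/2$ in Proposition \ref{old}.

Finally, the branching random walk model of \cite{FKL} suggests that $\log c(n)$ has normal order $\log n\log\log n$. Theorem \ref{typical} should therefore be sharp apart from the value of $\delta$, but we have not proved a matching upper bound.

\end{document}
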